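\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Choosing 1-forms on curves and points on Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R25; Secondary 55R70, 14H15, 14K10.}

\begin{document}

\begin{abstract}
We prove that a nonzero holomorphic 1-form can be chosen continuously on every genus $g$ Riemann surface with a level $m$ structure if and only if $m\ge3$. It follows that in every genus the universal Jacobian of level $m\geq 3$ has continuous multisections that are not homotopic to any choice of torsion points. This answers, for Jacobians, the question that Farb asked for plane cubics. We obtain the same answer for principally polarized abelian varieties of dimension at most $3$ and, at a suitable level, of dimension at most $6$.
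\end{abstract}

\maketitle

\section{Introduction}

Torsion points are the classical examples of points that can be singled out on all abelian varieties at once, and the flexes of a plane cubic are their oldest instance. Farb asked whether every continuous choice of points on plane cubics is homotopic to one of this kind. He later proposed such topological rigidity as a general principle for constructions in algebraic geometry \cite{Farb}. In higher dimensions his question takes the following form.

\begin{quest}\label{q:points}
Is every continuous choice of finitely many distinct points on all Jacobians, or on all principally polarized abelian varieties, of dimension $g$ homotopic to a choice of torsion points?
\end{quest}

To have honest universal families we fix a level $m\ge3$. Let $\M_g[m]$ be the moduli space of closed genus $g$ Riemann surfaces $C$ with a symplectic basis of $H_1(C;\ZZ/m)$. Let $\A_g[m]$ be the corresponding moduli space of principally polarized abelian varieties. Both are manifolds. The first carries the universal Jacobian and the second the universal abelian variety. A \emph{multisection} of degree $k$ of either bundle is a continuously varying $k$-element subset of the fibers. It is a \emph{torsion multisection} if all its points are torsion points. Homotopies of multisections are required to keep the points distinct.

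The simplest candidate for a new multisection consists of the zero section and a nearby copy of it. Finding such a copy is equivalent to another natural selection problem.

\begin{quest}\label{q:forms}
Can one continuously choose a nonzero holomorphic $1$-form on every genus $g$ Riemann surface with a level $m$ structure?
\end{quest}

Formally, such a choice is a nowhere zero continuous section of the Hodge bundle over Teichm\"uller space that is equivariant under the level $m$ mapping class group $\Mod_g[m]$. This makes sense for all $m\ge1$.

Genus one is well understood. After the first obstructions were found by Chen \cite{Chen}, Banerjee and Chen \cite{BC} produced new multisections of the universal cubic by pushing torsion points along a nonvanishing vector field. See \cite{Yao,Cubics} for later work. Their vector field exists because the relevant monodromy group is free.

In genus $g\geq 2$ the Hodge bundle has real rank $2g$, while $\Mod_g[m]$ has cohomological dimension $4g-5$. The first obstruction to a section is the Euler class. Sullivan \cite{Sullivan} proved that it vanishes rationally, as it does for every flat bundle with holonomy in $\mathrm{SL}_n(\ZZ)$, and Ekedahl and van der Geer \cite{EG} studied its order. There remain obstructions in the degrees $2g+1,\dots,4g-5$, with coefficients in homotopy groups of spheres. They lie in cohomology groups about which little is known. We show that they can all be made to vanish.

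\begin{thm}\label{t:forms}
Let $g\ge1$. A nonzero holomorphic $1$-form can be chosen continuously on every genus $g$ Riemann surface with a level $m$ structure if and only if $m\ge3$.
\end{thm}

Thus the hyperelliptic involution is the only obstacle. Question \ref{q:points} then has a negative answer for Jacobians in every genus and at every level.

\begin{thm}\label{t:jac}
Let $g\ge1$ and $m\ge3$. For every $k\ge2$, the universal Jacobian over $\M_g[m]$ has a multisection of degree $k$ that is not homotopic to a torsion multisection. If $g\ge3$, then any finite list of continuous sections, with repetitions allowed, can be made pairwise disjoint by homotopies.
\end{thm}

\begin{rem}[\textbf{Algebraic multisections}]
The multisections in Theorem \ref{t:jac} are unions of sections, and this property is preserved by homotopy. For $g\ge3$ every algebraic section of the universal Jacobian over $\M_g[m]$ is torsion \cite[\S12]{Hain}. So for $g\geq 3$ our multisections are not homotopic to algebraic ones.
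\end{rem}

For general abelian varieties our answer is partial.

\begin{thm}\label{t:ab}
Let $1\le g\le6$. There is an $m\ge3$ such that a nonzero holomorphic $1$-form can be chosen continuously on the fibers of the universal abelian variety over $\A_g[m]$. This family has multisections of every degree $k\ge2$ that are not homotopic to torsion multisections. If $g\le3$, every $m\ge3$ has these properties.
\end{thm}

We do not know whether Theorem \ref{t:ab} holds for $g\ge7$.

Our last result concerns families with no level structure. In any family of $g$-dimensional complex tori, the points of exact order $m$ form a multisection $\sigma_m$. One can try to replace it by several disjoint parallel copies, in the sense of Definition \ref{d:parallel}.

\begin{thm}\label{t:order}
Let $g\ge2$ and $m\ge2$. Consider a family of $g$-dimensional complex tori over a CW complex of dimension at most $4g-3$. Then $\sigma_m$ has $k$ parallel copies for every $k$ in each of the following cases:
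\begin{enumerate}
\item $m$ is not a prime power;
\item $m\ge4g-1$;
\item $m$ is prime and $m-1$ does not divide $2g$.
\end{enumerate}
If $m$ is prime and $m-1$ divides $2g$, there is a family of genus $g$ Jacobians over a closed manifold of dimension $2g+1$ in which $\sigma_m$ does not have two parallel copies.
\end{thm}

\begin{rem}[\textbf{Strategy and difficulties}]
Since we cannot compute the obstruction groups, we treat the obstructions all at once. For a bundle of rank $n$ over a base of dimension $d\le2n-3$, they combine into the Euler class in stable cohomotopy. For a torus bundle this class measures the intersection of the zero section with itself. A nonzero torsion section misses the zero section, but in general it is not homotopic to it. The main point is that the zero section is \emph{stably} homotopic to an integer combination of nonzero torsion sections, because any $d+1$ finite difference operators compose to zero.

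The use of torsion points to control the ordinary Euler class goes back to Sullivan \cite{Sullivan}. The nilpotence statement is a topological counterpart of Bloch's theorem on Pontryagin products of zero-cycles \cite{Bloch}.
\end{rem}

Section \ref{s:forms} relates multisections to nowhere zero sections. Section \ref{s:cohomotopy} proves the relation between torsion sections and the cohomotopy Euler class. Section \ref{s:main} proves Theorems \ref{t:forms} and \ref{t:jac}, and Section \ref{s:more} proves Theorems \ref{t:ab} and \ref{t:order}.

\section*{Notations}
\begin{enumerate}
\item $B$ is a CW complex and $B^j$ is its $j$-skeleton, with $B^{-1}=\emptyset$.
\item $L$ is a local system of free abelian groups of rank $n\ge2$ on $B$. We put $V=L\otimes\RR$ and $T=V/L$, and we fix a Euclidean metric on the vector bundle $V$.
\item $S^V$ is the fiberwise one-point compactification of $V$, based at $\infty$. The bundle $T_+$ is $T$ with a disjoint base point added to each fiber.
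\item $\omega(B;X)$ is the group of stable homotopy classes of sections of a pointed bundle $X$, and $\gamma(V)\in\omega(B;S^V)$ is the cohomotopy Euler class (Section \ref{s:cohomotopy}).
\end{enumerate}

\section{Multisections and 1-forms}\label{s:forms}

For a family of curves or of complex tori, let $L$ be the first integral homology of the fibers. Then $n=2g$, and $T$ is the family of Jacobians or the family of tori itself. Sending a holomorphic 1-form to the cohomology class of its real part identifies the Hodge bundle with $V^*\cong V$ as a real vector bundle. Choosing a nonzero 1-form therefore amounts to finding a nowhere zero section of $V$.

A multisection $\sigma$ of $T$ is the same thing as a finite cover $p:\widetilde B\to B$ together with an injective map $s:\widetilde B\to T$ over $B$. A section with torsion values is locally constant in flat trivializations, since $(\QQ/\ZZ)^n$ is totally disconnected. In particular, distinct torsion sections over a connected base are disjoint.

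\begin{defn}[\textbf{Parallel copies}]\label{d:parallel}
We say that $\sigma$ has $k$ parallel copies if there are injective maps $s_1,\dots,s_k:\widetilde B\to T$ over $B$ with pairwise disjoint images, each homotopic to $s$ over $B$.
\end{defn}

The union of the copies is again a multisection. The construction in the next proof is the one that Banerjee and Chen use in genus one \cite[\S7]{BC}.

\begin{prop}\label{p:parallel}
Let $k\ge2$. Then $\sigma$ has $k$ parallel copies if and only if $p^*V$ has a nowhere zero section.
\end{prop}

\begin{proof}
Let $v$ be a section of $p^*V$ of length one. Choose a continuous function $\delta:B\to(0,\infty)$ such that the closed balls of radius $\delta(b)$ about the points of $\sigma(b)$ are embedded and pairwise disjoint. Then $s_i=s+\frac ik(\delta\circ p)\,v$, for $1\le i\le k$, are parallel copies.

Conversely, given parallel copies, $s_1-s_2$ is a section of $p^*T$ that misses the zero section and is homotopic to it. Lift the homotopy through the covering $p^*V\to p^*T$, starting at the zero section. The end of the lift is a nowhere zero section of $p^*V$.
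\end{proof}

\begin{prop}\label{p:exotic}
Suppose that $B$ is connected and that no finite index subgroup of $\pi_1(B)$ fixes a nonzero vector in the fiber of $L$. Then a union of $k\ge2$ parallel copies of a multisection is not homotopic to a torsion multisection.
\end{prop}

\begin{proof}
A homotopy of multisections defines a finite cover of $B\times[0,1]$. Replace $B$ by a connected finite cover over which this cover is trivial. The homotopy is then a union of disjoint homotopies of sections. Two of them start at sections homotopic to each other. If the homotopy ended at a torsion multisection, we would obtain distinct homotopic torsion sections $x$ and $y$.

As above, $x-y$ lifts to a section of $V$. The lift takes values in $L\otimes\QQ$, so it is locally constant and gives a vector fixed by $\pi_1(B)$. This vector is zero, and so $x=y$, a contradiction.
\end{proof}

The hypothesis holds for $\M_g[m]$ and $\A_g[m]$, whose monodromy groups have finite index in $\mathrm{Sp}_{2g}(\ZZ)$.

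\section{Torsion sections and cohomotopy}\label{s:cohomotopy}

In this section $B$ is connected and has finite dimension $d$.

\subsection{The cohomotopy Euler class}
We recall what we need from fiberwise stable homotopy theory. A general reference is \cite[Part II]{CJ}.

Let $X\to B$ be a bundle of pointed spaces. Apply $Q=\Omega^\infty\Sigma^\infty$ to each fiber to get a bundle $Q_BX$. For a subcomplex $A\subset B$, consider the space of sections of $Q_BX$ that equal the base point over $A$. Let $\omega(B,A;X)$ be its set of path components, and omit $A$ when it is empty. Loop sum makes this an abelian group. Fiberwise pointed maps and pullback along maps of pairs induce homomorphisms. Every section $x$ of $X$ has a class $[x]\in\omega(B;X)$, and the base point section has class $0$.

For subcomplexes $A\subset A'\subset B$, the homotopy extension property gives an exact sequence
\begin{equation}\label{e:triple}
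\omega(B,A';X)\longrightarrow\omega(B,A;X)\longrightarrow\omega(A',A;X).
\end{equation}
Pulling back by the characteristic maps $\chi:D^j\to B$ of the $j$-cells gives
\begin{equation}\label{e:cells}
\omega(B^j,B^{j-1};X)\cong\prod_\chi\omega(D^j,\partial D^j;\chi^*X).
\end{equation}
Let $F^j\subset\omega(B;X)$ be the image of $\omega(B,B^{j-1};X)$. Then $F^0=\omega(B;X)$ and $F^{d+1}=0$.

The \emph{cohomotopy Euler class} of $V$ is the class of the zero section,
$$\gamma(V)=[0]\in\omega(B;S^V).$$
The following criterion is standard (see \cite[II.4]{CJ}). We include its proof because the exact range matters.

\begin{lem}\label{l:criterion}
If $d\le2n-3$ and $\gamma(V)=0$, then $V$ has a nowhere zero section.
\end{lem}

\begin{proof}
Let $P\to B$ be the bundle whose fiber over $b$ is the space of paths from $0$ to $\infty$ in $Q(S^{V_b})$. The vanishing of $\gamma(V)$ says that $P$ has a section. Sending a unit vector to the ray that it spans defines a map $S(V)\to P$ from the unit sphere bundle.

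On a fiber this map is, up to homotopy equivalence, the stabilization
$$S^{n-1}\longrightarrow\Omega S^n\longrightarrow\Omega QS^n\simeq QS^{n-1}.$$
By Freudenthal's theorem it is bijective on $\pi_i$ for $i\le2n-4$ and surjective for $i=2n-3$. So the homotopy fibers of $S(V)\to P$ are $(2n-4)$-connected. Since $d\le2n-3$, the section of $P$ lifts up to homotopy, cell by cell, to a section of $S(V)$.
\end{proof}

\subsection{Finite differences}
Let $G$ be a finite group of sections of $T$. It acts on $T_+$ by fiberwise translations, which fix the added base point. So $\omega(B;T_+)$ is a module over the group ring $\ZZ[G]$. Write $t_x\in\ZZ[G]$ for the element given by $x\in G$, and let $I\subset\ZZ[G]$ be the augmentation ideal.

\begin{lem}\label{l:nilpotent}
The ideal $I^{d+1}$ annihilates $\omega(B;T_+)$.
\end{lem}

\begin{proof}
It suffices to show that $(t_x-1)F^j\subset F^{j+1}$ for all $x\in G$ and $j\ge0$. Translation by $x$ acts on all the groups in (\ref{e:triple}) and (\ref{e:cells}), compatibly with the maps between them.

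Over a cell, $\chi^*x$ is a map from a disk to a connected torus, so it is homotopic to zero. Translation by $\chi^*x$ is therefore homotopic to the identity through fiberwise pointed maps of $\chi^*T_+$. Such a homotopy preserves the condition that a section equal the base point over $\partial D^j$. By (\ref{e:cells}), $t_x-1$ is zero on $\omega(B^j,B^{j-1};T_+)$.

Now let $\alpha\in\omega(B,B^{j-1};T_+)$. Then $(t_x-1)\alpha$ restricts to zero in $\omega(B^j,B^{j-1};T_+)$. By (\ref{e:triple}) it comes from $\omega(B,B^j;T_+)$, as required.
\end{proof}

The \emph{constant term} of $u=\sum_{x\in G}a_xt_x$ is the integer $a_0$.

\begin{prop}\label{p:constant}
If $u\in I^{d+1}$ has constant term $a_0$, then $a_0\,\gamma(V)=0$.
\end{prop}

\begin{proof}
Apply $u$ to the class of the zero section of $T_+$. By Lemma \ref{l:nilpotent},
\begin{equation}\label{e:relation}
\sum_{x\in G}a_x[x]=0\quad\text{in }\omega(B;T_+).
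\end{equation}
The nonzero elements of $G$ are disjoint from the zero section. So there is a continuous $\epsilon:B\to(0,\infty)$ such that the closed ball of radius $\epsilon(b)$ about $0$ embeds in $T_b$ and contains no $x(b)$ with $x\ne0$. Define a fiberwise pointed map $c:T_+\to S^V$ by
$$c(v\bmod L)=\frac{v}{\epsilon-|v|}\quad\text{for }|v|<\epsilon,$$
sending all other points to $\infty$. Then $c_*[0]=\gamma(V)$, while $c_*[x]=0$ for $x\ne0$. Applying $c_*$ to (\ref{e:relation}) proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{t:forms} and \ref{t:jac}}\label{s:main}

\subsection{A general theorem}

\begin{thm}\label{t:general}
Let $L$ be a local system of rank $n\ge2$ on a CW complex of dimension $d\le2n-3$. If $L/mL$ is trivial for some $m\ge3$, then $L\otimes\RR$ has a nowhere zero section.
\end{thm}

\begin{proof}
We may assume that the base is connected. The $m$-torsion points of $T$ form a group of sections $G\cong(\ZZ/m)^n$. Let $x_1,\dots,x_n$ be a basis and put
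$$u=\prod_{i=1}^n(1-t_{x_i})^2\in I^{2n}\subset I^{d+1}.$$
The expansion of $u$ involves the elements $\sum e_ix_i$ with $e_i\in\{0,1,2\}$. Since $m\ge3$, such an element is zero only when all $e_i$ are zero. So $u$ has constant term $1$. Proposition \ref{p:constant} gives $\gamma(V)=0$, and Lemma \ref{l:criterion} gives the section.
\end{proof}

\begin{rem}
Restriction to the $n$-skeleton is injective on $H^n$. Applying Theorem \ref{t:general} to the $2g$-skeleton shows that the top Chern class of the Hodge bundle vanishes in $H^{2g}(\A_g[m];\ZZ)$ for all $g\ge2$ and $m\ge3$.
\end{rem}

\subsection{Proof of Theorem \ref{t:forms}}
Suppose that $m\le2$. A hyperelliptic involution acts by $-1$ on homology, so it belongs to $\Mod_g[m]$. It fixes a point of Teichm\"uller space and acts by $-1$ on the 1-forms there. Every equivariant section vanishes at that point.

Suppose that $m\ge3$. Then $\Mod_g[m]$ is torsion-free and $\M_g[m]$ is a classifying space for it. If $g=1$, this space is homotopy equivalent to a graph. If $g\ge2$, the group has cohomological dimension $4g-5\ge3$ by Harer \cite{Harer}. By the Eilenberg--Ganea theorem \cite[VIII.7]{Brown}, $\M_g[m]$ is then homotopy equivalent to a CW complex of dimension $4g-5$.

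In both cases the dimension is at most $4g-3=2n-3$. The level structure trivializes $L/mL$, so Theorem \ref{t:general} applies to this complex. Having a nowhere zero section is invariant under homotopy equivalences of the base. So the Hodge bundle of $\M_g[m]$ has one. \qed

\subsection{Proof of Theorem \ref{t:jac}}
By Theorem \ref{t:forms} and Proposition \ref{p:parallel}, the zero section has $k$ parallel copies. By Proposition \ref{p:exotic}, their union is not homotopic to a torsion multisection.

Now let $g\ge3$ and $B=\M_g[m]$. A section of $T$ has a class in $H^1(B;L)$, namely the obstruction to lifting it to $V$. Two sections with the same class are homotopic, because their difference lifts to $V$. Hain \cite[\S5]{Hain} proved that $H^1(B;L\otimes\QQ)=0$ for $g\ge3$. So the connecting map
$$H^0(B;L\otimes\QQ/\ZZ)\longrightarrow H^1(B;L)$$
is onto, and every section is homotopic to a torsion section.

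Given a list of $k$ sections, replace each by a homotopic torsion section. The distinct members of the new list are disjoint, so they form a multisection. It has $k$ parallel copies by Theorem \ref{t:forms} and Proposition \ref{p:parallel}. Moving the $i$th member of the list into the $i$th copy makes all $k$ sections disjoint. \qed

\section{Proofs of Theorems \ref{t:ab} and \ref{t:order}}\label{s:more}

\subsection{Proof of Theorem \ref{t:ab}}
By Propositions \ref{p:parallel} and \ref{p:exotic}, it suffices to find a nowhere zero section of $V$.

For $m\ge3$ the manifold $\A_g[m]$ is aspherical, and its fundamental group has cohomological dimension $g^2$ by Borel and Serre \cite{BS}. As in the proof of Theorem \ref{t:forms}, it is homotopy equivalent to a CW complex of dimension $g^2$. If $g\le3$, then $g^2\le4g-3$ and Theorem \ref{t:general} applies.

For $4\le g\le6$ we also use the Siegel case of the Calegari--Emerton vanishing conjecture. It was proved by Hansen and Johansson \cite{HJ}, extending Scholze's theorem \cite{Scholze} for compactly supported cohomology.

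\begin{thm}[Hansen--Johansson]\label{t:HJ}
Let $p$ be a prime, $m\ge3$ and $j>g(g+1)/2$. Then
$$\varinjlim_r H^j(\A_g[mp^r];\FF_p)=0.$$
\end{thm}

By induction on the order, the same holds with any finite abelian $p$-group as constant coefficients. Treating one prime at a time, we see that a class in $H^j(\A_g[m];\pi)$, with $\pi$ finite abelian and $j>g(g+1)/2$, pulls back to zero on $\A_g[m']$ for some multiple $m'$ of $m$.

Triangulate $\A_g[3]$ and lift the triangulation to its covers. By Theorem \ref{t:general}, $S(V)$ has a section over the $(4g-3)$-skeleton. Suppose that it has a section over the $(j-1)$-skeleton of some $\A_g[m]$ with $3\mid m$, where $j\ge4g-2$. The obstruction to extending it lies in
$$H^j\big(\A_g[m];\pi_{j-1}(S^{2g-1})\big).$$
The coefficients are constant because $V$ is oriented, and finite by Serre's theorem because $j-1>2g-1$. For $4\le g\le6$ we have $g(g+1)/2\le4g-3<j$. So the obstruction vanishes on some $\A_g[m']$. After a modification on the $(j-1)$-cells, the section extends over the $j$-skeleton of that cover. All these covers have the same dimension, so finitely many steps produce a global section. \qed

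\subsection{Proof of Theorem \ref{t:order}}
Let $B$ be a component of the cover associated to $\sigma_m$. It has dimension $d\le4g-3$, and over it $T$ has a tautological section $x$ of order $m$. By Proposition \ref{p:parallel} and Lemma \ref{l:criterion}, it suffices to show that $\gamma(V)=0$ over $B$.

We first note that a section $y$ of prime order $p$ forces
\begin{equation}\label{e:ppower}
p^d\,\gamma(V)=0.
\end{equation}
Indeed, in the group ring of $\langle y\rangle$, expanding $(1+(t_y-1))^p=1$ gives $p(t_y-1)\in I^2$. Since $t_y-1$ generates $I$, it follows that $p^d(1-t_y)\in I^{d+1}$. Now apply Proposition \ref{p:constant}.

\smallskip\noindent\textbf{Case (1).} Suitable multiples of $x$ have two different prime orders. So $\gamma(V)=0$ by (\ref{e:ppower}).

\smallskip\noindent\textbf{Case (2).} The element $(1-t_x)^{4g-2}$ lies in $I^{d+1}$. Its constant term is $1$, because $4g-2<m$. So $\gamma(V)=0$ by Proposition \ref{p:constant}.

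\smallskip\noindent\textbf{Case (3).} By Dirichlet's theorem there is a prime $q$ that is a primitive root modulo $m$. Then $D=q^{2g}-1$ is prime to $m$. The nonzero $q$-torsion points form a cover $f:B'\to B$ of degree $D$. Over each component of $B'$ there is a section of order $mq$, so $f^*\gamma(V)=0$ by Case (1).

The fibers of $Q_BS^V$ are infinite loop spaces, so $f$ has a transfer $f_!$ on the groups $\omega$ (see \cite{KP,CJ}). It is natural for maps of pairs, and for a trivial cover it is the sum over the sheets. Hence $\varphi=f_!f^*-D$ is zero on each factor in (\ref{e:cells}). As in Lemma \ref{l:nilpotent}, we get $\varphi(F^j)\subset F^{j+1}$, and so $\varphi^{d+1}=0$. But $\varphi(\gamma(V))=-D\gamma(V)$, so $D^{d+1}\gamma(V)=0$. We also have $m^d\gamma(V)=0$ by (\ref{e:ppower}). Therefore $\gamma(V)=0$.

\smallskip\noindent\textbf{The remaining primes.} Suppose that $m$ is prime and $m-1$ divides $2g$. Put $r=2+2g/(m-1)$. There are $r$ nonzero residues modulo $m$ with sum zero; for $m=2$ this holds because $r$ is even. They define a cyclic cover $C$ of the Riemann sphere of degree $m$ with $r$ branch points. By the Riemann--Hurwitz formula $C$ has genus $g$. Consider the family
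$$(S^{2g+1}\times C)/(\ZZ/m)\longrightarrow B=S^{2g+1}/(\ZZ/m)$$
over a lens space.

The quotient of $C$ has no holomorphic 1-forms, so the Hodge bundle is a sum of $g$ line bundles given by nontrivial characters of $\ZZ/m$. Their first Chern classes are generators of $H^2(B;\ZZ)\cong\ZZ/m$. Their product is the Euler class, and it generates $H^{2g}(B;\ZZ)\cong\ZZ/m$. Thus $V$ has no nowhere zero section over $B$.

On the other hand, the $m$-group $\ZZ/m$ fixes a nonzero vector in $H_1(C;\FF_m)$. So the cover associated to $\sigma_m$ has a component that maps homeomorphically to $B$. By Proposition \ref{p:parallel}, $\sigma_m$ does not have two parallel copies. \qed

\end{document}
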